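\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Periodic atlases and consistent torsors]{Periodic atlases and the classification of consistent sandpile torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
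Let $\M$ be a regular matroid, for instance the matroid of a connected graph. A sandpile torsor is a simply transitive action of the Jacobian group of $\M$ on its bases. We call a torsor consistent if it belongs to a family of torsors that respects deletion, contraction, and the addition of parallel edges. We classify the consistent torsors of every regular matroid, with no auxiliary structure fixed in advance. They correspond bijectively to pairs consisting of a half-integer valued circuit signature and a half-integer valued cocircuit signature, each satisfying a three-term condition and each taken up to translation. For a plane graph, this means a pair of smoothable fine compactified Jacobians, one for the graph and one for its dual. Our tool is a periodic version of Ding's atlases. Besides the BBY and Bernardi torsors, periodic atlases produce the rotor-routing torsor of every ribbon graph. We show that the original atlases do not, which answers a question of Ding.
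\end{abstract}

\maketitle

\section{Introduction}

All the definitions and results are collected in this section, along with related work and open questions. The proofs begin in Section~\ref{sec:atlas}.

\subsection{Overview}

The Jacobian group of a connected graph has as many elements as the graph has spanning trees. A simply transitive action of the group on the trees is called a \emph{sandpile torsor}. Three constructions are well known: the rotor-routing torsor \cite{Hol,CCG}, the Bernardi torsor \cite{Ber,BW}, and the BBY torsor of Backman, Baker, and Yuen \cite{BBY}. Each needs some auxiliary data. Ding \cite{Ding} derived the last two from pairs of \emph{atlases}, which encode dissections of Lawrence polytopes, and asked whether rotor-routing arises in the same way.

Behind these constructions lies a more basic question: which torsors are natural, and on what data does a natural torsor depend? Ganguly and McDonough \cite{GM} gave ``natural'' a precise meaning, \emph{consistency} under deletion and contraction. They proved Klivans' conjecture that plane graphs carry essentially one consistent rule. Ding, McDonough, T\'othm\'er\'esz, and Yuen \cite{DMTY} proved that the BBY torsors of regular matroids are consistent, and they set the goal of classifying all consistent actions. In both papers the kind of auxiliary data is prescribed beforehand.

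We prescribe nothing. Our main result, Theorem~\ref{main}, starts from an arbitrary consistent family of torsors and recovers the data that it must come from. The answer is a pair of triangulating \emph{periodic atlases}. There are consistent torsors that are not BBY torsors, so Ding's atlases alone would not suffice. Our families are defined on the minors of a matroid with all possible edge multiplicities. The multiple edges are essential to the proof, and we do not know whether they can be avoided (Section~\ref{open}).

Periodic atlases also settle the question about rotor-routing. Every rotor-routing torsor comes from a pair of periodic atlases, but some come from no pair of atlases in the sense of \cite{Ding}.

The remaining parts are as follows.
\begin{enumerate}
\item[\ref{notation}] We fix the notation.
\item[\ref{periodic}] We define periodic atlases and their torsors.
\item[\ref{signs}] We describe the triangulating ones by signatures.
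\item[\ref{class}] We state the classification.
\item[\ref{rotor}] We state the results on rotor-routing.
\item[\ref{related}] We discuss earlier work and compactified Jacobians.
\item[\ref{open}] We list open questions.
\item[\ref{sec:atlas}] We prove the results of Sections~\ref{periodic} and~\ref{signs}.
\item[\ref{sec:class}] We prove the classification.
\item[\ref{sec:rotor}] We prove the results of Section~\ref{rotor}.
\end{enumerate}

\subsection{Notation and terminology}\label{notation}

Let $\M$ be a regular matroid of rank $r$ on a set $E$ of \emph{edges}, represented by a totally unimodular matrix $A$. Let $\Lambda$ and $\Lambda^*$ be the lattices of integer vectors in the kernel and in the row space of $A$. Their elements are \emph{flows} and \emph{cuts}, and the two lattices are orthogonal. Signed circuits $C\in\Lambda$ and signed cocircuits $D\in\Lambda^*$ are $\{0,\pm1\}$-vectors. The unit vector of an edge $e$ is $\chi_e$, and the vectors $\pm\chi_e$ are the \emph{arcs} on $e$. We write $B-e+e'$ for $(B\setminus\{e\})\cup\{e'\}$, and we put $\HH=\Z+\hf$.

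The group
\[\Jac(\M)=\Z^E/(\Lambda\oplus\Lambda^*)\]
has order equal to the number of bases. A \emph{torsor} on $\M$ is a simply transitive action of this group on the bases. Given a torsor, $\delta(B,B')$ is the group element that takes $B$ to $B'$. A relation $f\cdot B=B'$ with $f$ an arc is a \emph{move}.

We use the following standard facts and their duals; see \cite{BBY,BLSWZ}. Every cut is a sum of signed cocircuits that agree with it in sign. Every integer vector on an independent set extends to a cut, uniquely if the set is a basis. Any two bases containing a given independent set are joined by single exchanges that keep this set.

Let $B,B'$ be bases, and let $d\in\R^E$ be nonzero on every edge of $B\triangle B'$. They define a \emph{fourientation} $F(d)$ in the sense of \cite{BH}; the two bases will be clear from the context. An edge $e$ with $d_e\neq0$ is oriented by the sign of $d_e$. An edge with $d_e=0$ is bioriented if it lies in $B\cap B'$, and unoriented otherwise. Thus:
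\begin{itemize}
\item a signed circuit $C$ is a \emph{potential circuit} of $F(d)$ if each $e\in\supp C$ has $C_ed_e>0$, or has $d_e=0$ and $e\in B\cap B'$;
\item a signed cocircuit $D$ is a \emph{potential cocircuit} of $F(d)$ if each $e\in\supp D$ has $D_ed_e>0$, or has $d_e=0$ and $e\notin B\cup B'$.
\end{itemize}
The \emph{painting lemma} \cite[Theorem 3.4.4]{BLSWZ} says that each edge with $d_e\ne0$ lies in a potential circuit or in a potential cocircuit.

\subsection{Periodic atlases and bijections}\label{periodic}

\begin{definition}
\begin{enumerate}
\item An \emph{external periodic atlas} is a $\Lambda^*$-invariant set $X\subseteq(\hf\Z)^E$ such that $x\mapsto B(x)=\{e:x_e\in\Z\}$ induces a bijection from $X/\Lambda^*$ to the set of bases. We write $x_B$ for the point over $B$ that vanishes on $B$.
\item An \emph{internal periodic atlas} is a $\Lambda$-invariant set $Y\subseteq(\hf\Z)^E$ such that $y\mapsto B(y)=\{e:y_e\notin\Z\}$ induces a bijection from $Y/\Lambda$ to the set of bases. We write $y_B$ for the point over $B$ that vanishes outside $B$.
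\item The atlas is \emph{bounded} if all the $x_B$, respectively all the $y_B$, have entries in $\{0,\pm\hf\}$.
\end{enumerate}
\end{definition}

An internal periodic atlas of $\M$ is an external periodic atlas of the dual matroid. A bounded atlas chooses, for each basis, a direction for each external or each internal edge. So bounded atlases are the atlases of \cite{Ding}.

\begin{definition}\label{def:diss}
\begin{enumerate}
\item $X$ is \emph{dissecting} if $F(x-x')$ has a potential cocircuit for all distinct $x,x'\in X$. It is \emph{triangulating} if no $F(x-x')$ has a potential circuit.
\item $Y$ is \emph{dissecting} if $F(y-y')$ has a potential circuit for all distinct $y,y'\in Y$. It is \emph{triangulating} if no $F(y-y')$ has a potential cocircuit.
\end{enumerate}
\end{definition}

By the painting lemma, triangulating atlases are dissecting. For bounded atlases these notions agree with Ding's (Lemma~\ref{bounded}).

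\begin{theorem}\label{bij}
Let $X$ and $Y$ be dissecting periodic atlases, at least one of them triangulating. Then
\[t:\{\text{bases of }\M\}\to\HH^E/(\Lambda\oplus\Lambda^*),\qquad t(B)=x_B+y_B,\]
is a bijection. Hence $\delta(B,B')=t(B')-t(B)$ defines a torsor on $\M$.
\end{theorem}

We call this the \emph{torsor of $(X,Y)$}. Translating $X$ or $Y$ by an integer vector does not change it. View orientations as points of $\{\pm\hf\}^E$. Then the target of $t$ is the set of circuit-cocircuit reversal classes with its canonical action \cite{BBY}, and the bounded case of the theorem is Ding's bijection. In particular, the BBY and Bernardi torsors are included.

\subsection{Signatures and periodic atlases}\label{signs}

Let $I$ be an independent set of size $r-1$, and let $D$ be a signed cocircuit that vanishes on $I$. For distinct $g,h\in\supp D$, let $C_{gh}$ be the signed circuit in $I+g+h$ whose entry at $g$ is $D_g$. By orthogonality its entry at $h$ is $-D_h$. For distinct $g,h,k\in\supp D$ we have $C_{gh}+C_{hk}+C_{kg}=0$, and we call these three signed circuits a \emph{theta triple}. In a graph they are the three cycles of a theta subgraph. Other triples with sum zero exist, such as three Hamiltonian cycles of $K_{3,3}$, and they play no role here.

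\begin{definition}
A \emph{periodic circuit signature} is a function $\sigma$ from the signed circuits to $\HH$ such that $\sigma(-C)=-\sigma(C)$ and
\[\sigma(C_1)+\sigma(C_2)+\sigma(C_3)=\pm\hf\qquad\text{for every theta triple }C_1,C_2,C_3.\]
Its \emph{translates} are the functions $C\mapsto\sigma(C)+\langle C,v\rangle$ with $v\in\Z^E$. A \emph{periodic cocircuit signature} $\sigma^*$ is a periodic circuit signature of the dual matroid.
\end{definition}

For $e\notin B$, let $C(B,e)$ be the fundamental circuit, signed so that its entry at $e$ is $1$. Let $X_\sigma$ be the periodic atlas with $(x_B)_e=\sigma(C(B,e))$ for $e\notin B$. The atlas $Y_{\sigma^*}$ is defined in the same way from the fundamental cocircuits $D(B,e)$. Translating $\sigma$ by $v$ translates $X_\sigma$ by $v$.

\begin{proposition}\label{sig}
The map $\sigma\mapsto X_\sigma$ is a bijection from periodic circuit signatures to triangulating external periodic atlases. The dual statement holds for $\sigma^*\mapsto Y_{\sigma^*}$.
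\end{proposition}

So the signatures with values $\pm\hf$ are the triangulating signatures of \cite{Ding}. By Theorem~\ref{bij}, every pair $(\sigma,\sigma^*)$ of periodic signatures has a torsor, given by
\begin{equation}\label{formula}
t(B)=\sum_{e\notin B}\sigma(C(B,e))\,\chi_e+\sum_{e\in B}\sigma^*(D(B,e))\,\chi_e .
\end{equation}

\begin{example}\label{toric}
For generic $w\in\R^E$, the function $\sigma(C)=\lfloor\langle C,w\rangle\rfloor+\hf$ is a periodic circuit signature. Small vectors $w$ give the acyclic signatures of \cite{BBY}.

Take a cyclically oriented triangle with three parallel edges on each side. On each side let $w$ take the values $\frac1{18},\frac7{18},\frac{13}{18}$. If a translate of $\sigma$ had values $\pm\hf$, some $w'\in w+\Z^E$ would satisfy $|\langle C,w'\rangle|<1$ for all $C$. The $2$-cycles force the entries of $w'$ on each side to span an interval of length $\frac23$. The values on the positively oriented triangles then span an interval of length $2$, which is impossible. So no translate of $X_\sigma$ is bounded.
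\end{example}

\subsection{The classification of consistent torsors}\label{class}

By a \emph{minor} of $\M$ we mean $\N=(\M/I)|S$, where $I$ is independent and $S\subseteq E\setminus I$ spans $\M/I$. The sets $I$ and $S$ are part of the data. For $m\in\Z_{>0}^S$, the \emph{thickening} $\N^m$ replaces each edge $e$ by parallel \emph{copies} $(e,1),\dots,(e,m_e)$.

Deleting a copy that is not a coloop, and renumbering the others in order, gives another thickened minor. Contracting a copy of a nonloop edge $g$, and discarding the other copies of $g$, gives $(\N/g)^m$. Deletion and contraction below refer to these two operations.

\begin{definition}\label{def:cons}
A \emph{consistent family} on $\M$ is a choice of a torsor on every thickened minor $\N^m$ such that the following holds. Let $f\cdot B=B'$ be a move in $\N^m$, where $f$ is an arc on the element $f_0$.
\begin{enumerate}
\item[(C1)] If $h\notin B\cup B'$ and $h\ne f_0$, then $f\cdot B=B'$ also holds after deleting $h$.
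\item[(C2)] If $h\in B\cap B'$, and $h$ and $f_0$ are copies of different edges, then $f\cdot(B-h)=B'-h$ holds after contracting $h$.
\item[(C3)] $B$ and $B'$ agree outside the connected component of $f_0$.
\end{enumerate}
A torsor on $\M$ is \emph{consistent} if it is the member with $\N=\M$ and $m=(1,\dots,1)$ of some consistent family.
\end{definition}

Conditions (C1)--(C3) are those of \cite{GM,DMTY}. The only use of the numbering is that the torsor left after a deletion does not depend on which copy of an edge was deleted. This is automatic for the rules in those papers, when parallel edges are drawn side by side or are ordered by the signature.

\begin{theorem}\label{main}
Let $\M$ be a regular matroid. Formula~\eqref{formula} induces a bijection
\[
\left\{\begin{gathered}\text{periodic circuit}\\ \text{signatures of }\M\\ \text{up to translation}\end{gathered}\right\}\times
\left\{\begin{gathered}\text{periodic cocircuit}\\ \text{signatures of }\M\\ \text{up to translation}\end{gathered}\right\}
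\longrightarrow
\left\{\begin{gathered}\text{consistent}\\ \text{torsors on }\M\end{gathered}\right\}.
\]
Moreover, every consistent family on $\M$ is the family induced by a pair of periodic signatures, after possibly reversing the numbering of the copies of some edges.
\end{theorem}

The induced family is described in Section~\ref{existence}. Definition~\ref{def:cons} mentions neither orientations nor signatures, and nothing in it suggests that a torsor should split into a circuit part and a cocircuit part. The theorem says that it always does, and that the two parts can be chosen independently. Together with Example~\ref{toric}, it also shows that some consistent torsors come from no pair of triangulating signatures in the sense of \cite{Ding}.

When the auxiliary data is prescribed, the theorem reduces a uniqueness problem to minors with three elements. Section~\ref{prescribed} illustrates this for the setting of \cite{DMTY}.

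\subsection{Rotor-routing and periodic atlases}\label{rotor}

Let $G$ be a connected loopless graph with a sink $q$ and a cyclic order on the edges at each vertex. A spanning tree, directed toward $q$, gives each vertex $v\neq q$ an outgoing arc, called its \emph{rotor}. To route a chip from $v$, advance the rotor at the chip's position, move the chip along the new rotor, and repeat until the chip reaches $q$. The final rotors again form a spanning tree. Letting the divisor $(v)-(q)$ act in this way defines the \emph{rotor-routing torsor} \cite{Hol}. We identify the arc $u\to v$ with the divisor $(u)-(v)$.

Let $Y_q$ be the bounded internal atlas that directs each tree toward $q$.

\begin{theorem}\label{rot}
\begin{enumerate}
\item For every $G$, every choice of cyclic orders, and every $q$, there is a dissecting external periodic atlas $X_{\rm rot}$ such that the rotor-routing torsor is the torsor of $(X_{\rm rot},Y_q)$.
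\item There is a ribbon graph on three vertices whose rotor-routing torsor is not the torsor of any pair of bounded dissecting atlases with one of them triangulating.
\end{enumerate}
\end{theorem}

Part (2) answers Question~2 of \cite{Ding} in the negative, and part (1) shows that periodicity is all that was missing. By Theorem~\ref{bij}, we may also pair $X_{\rm rot}$ with any $Y_{\sigma^*}$ to get further torsors.

\subsection{Earlier work and compactified Jacobians}\label{related}

Definition~\ref{def:diss} and the proof of Theorem~\ref{bij} adapt Ding's fourientation argument. For signatures with values $\pm\hf$, the three-term condition is Las Vergnas' criterion for a generic lifting, and Backman, Santos, and Yuen \cite{BSY} identified these liftings with Ding's triangulating signatures. For such signatures the consistency of the torsor is the main theorem of \cite{DMTY}; Lemma~\ref{move} extends it with a different proof. Periodic tilings were used to relate bases and sandpile groups in \cite{Yuen,McD}. The quantity preserved by rotor-routing in Section~\ref{sec:rotor} is the familiar linear equivalence of chip-and-rotor configurations \cite{Tot}.

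For graphs, periodic cocircuit signatures are known under another name. Let $(n_W)$ be a general V-stability condition of degree $k$ in the sense of Viviani \cite{Viv}. It is indexed by the vertex sets $W$ whose outgoing edges form a bond $D_W$. Write $\val(W)$ for the number of these edges. Fix numbers $\psi(v)\in\hf\deg(v)+\Z$ with sum $k$, and put
\[\sigma^*(D_W)=n_W+\hf(\val(W)-1)-\sum_{v\in W}\psi(v).\]
Viviani's two axioms then say exactly that $\sigma^*$ is odd and satisfies the three-term condition. He shows, building on Pagani and Tommasi \cite{PT}, that these conditions classify the smoothable fine compactified Jacobians of a nodal curve with dual graph $G$. The signatures of Example~\ref{toric} correspond to the polarizations of Oda and Seshadri \cite{OS}. Crepeau \cite{Cre} had already obtained stability conditions from triangulations of Lawrence polytopes.

Hence Theorem~\ref{main} has the following form for a connected plane graph $G$. Its consistent torsors correspond to pairs of smoothable fine compactified Jacobians, up to translation, of two nodal curves whose dual graphs are $G$ and the planar dual of $G$.

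\subsection{Open questions}\label{open}\

\noindent\textbf{Question 1.} Suppose that torsors satisfying (C1)--(C3) are given only on the minors of $\M$, with no thickening. Must they come from a pair of periodic signatures?

\noindent\textbf{Question 2.} Which ribbon graphs with a sink have a rotor-routing torsor that comes from bounded atlases?

\noindent\textbf{Question 3.} Is there a weaker form of consistency that characterizes all the torsors in Theorem~\ref{bij}?

\section{The proofs of Theorem~\ref{bij} and Proposition~\ref{sig}}\label{sec:atlas}

\subsection{The bijection}

\begin{proof}[Proof of Theorem~\ref{bij}]
Suppose $t(B)=t(B')$ with $B\ne B'$. Choose $x,y$ over $B$ and $x',y'$ over $B'$ with $x+y=x'+y'$. Then $F(x-x')$ and $F(y'-y)$ are the same fourientation. It has a potential cocircuit because $X$ is dissecting, and a potential circuit because $Y$ is dissecting. This is impossible if either atlas is triangulating. So $t$ is injective, and its domain and target have the same size.
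\end{proof}

In \cite{Ding}, the conditions of Definition~\ref{def:diss} are imposed only on the points $x_B$, or only on the points $y_B$. The next lemma and its dual show that this makes no difference.

\begin{lemma}\label{bounded}
For a bounded external atlas, it suffices to check each condition of Definition~\ref{def:diss}(1) on the pairs $x_B,x_{B'}$.
\end{lemma}

\begin{proof}
Let $d=x_B-x_{B'}+\lambda^*$, where $\lambda^*$ is a nonzero cut. The entries of $x_B-x_{B'}$ have absolute value at most $1$, and equality can occur only outside $B\cup B'$. So on each $e\in\supp\lambda^*$, either $d_e$ has the sign of $\lambda^*_e$, or $d_e=0$ and $e\notin B\cup B'$. Therefore any signed cocircuit that agrees in sign with $\lambda^*$ is a potential cocircuit of $F(d)$. A potential circuit of $F(d)$ avoids $\supp\lambda^*$ by orthogonality, so it is a potential circuit of $F(x_B-x_{B'})$.
\end{proof}

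\subsection{The exchange property}

Let $X$ be an external periodic atlas. Let $I$ and $D$ be as in Section~\ref{signs}, and let $g,h\in\supp D$ be distinct. The \emph{exchange vector} $d^{gh}$ is the unique vector in $x_{I+h}-x_{I+g}+\Lambda^*$ that vanishes on $I$ and has entry $\hf D_g$ at $g$. We say that $X$ has the \emph{exchange property} if every exchange vector has the form
\begin{equation}\label{exch}
d^{gh}=\hf(D_g\chi_g+D_h\chi_h)+\sum_{k\in T(g,h)}D_k\chi_k,\qquad T(g,h)\subseteq\supp D\setminus\{g,h\}.
\end{equation}

Proposition~\ref{sig} follows from the next lemma. The map $\sigma\mapsto X_\sigma$ is injective because every circuit is fundamental for some basis.

\begin{lemma}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $X=X_\sigma$ for a periodic circuit signature $\sigma$.
\item $X$ has the exchange property.
\item $X$ is triangulating.
\end{enumerate}
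\end{lemma}

\begin{proof}
We first show that each of (2) and (3) implies the following statement.
\begin{center}
($*$) $\langle C,x\rangle$ is the same for all $x\in X$ with $|\supp C\setminus B(x)|=1$.
\end{center}

Assume (2). The bases in question are connected by exchanges of two kinds. In the first kind, the common part $I$ contains all but one edge of $C$, so $\supp C\cap\supp D=\emptyset$. In the second kind, both exchanged edges $g,h$ lie in $C$, and $\supp C\cap\supp D=\{g,h\}$. In both cases $\langle C,d^{gh}\rangle=0$ by \eqref{exch}.

Assume (3), and suppose $\langle C,x-x'\rangle\ge1$. Let $g$ and $g'$ be the edges of $C$ outside $B(x)$ and $B(x')$. After adding a cut to $x$, the difference $d=x-x'$ vanishes on $\supp C\setminus\{g,g'\}$, and $C_{g'}d_{g'}=\hf$ if $g'\neq g$. Then $C_gd_g>0$. So $C$ is a potential circuit of $F(d)$, a contradiction.

Statement ($*$) says that $X=X_\sigma$ for some odd function $\sigma$ with values in $\HH$. For such a function, put $\theta(g,h,k)=\sigma(C_{gh})+\sigma(C_{hk})+\sigma(C_{kg})$. For $k\in\supp D\setminus\{g\}$, the entry of $x_{I+g}$ at $k$ is $D_k\,\sigma(C_{kg})$. Outside $\supp D$, the points $x_{I+g}$ and $x_{I+h}$ agree. Hence $d^{gh}=x_{I+h}-x_{I+g}+(\hf-\sigma(C_{gh}))D$, that is,
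\begin{equation}\label{theta}
d^{gh}=\hf(D_g\chi_g+D_h\chi_h)+\sum_{k\in\supp D\setminus\{g,h\}}\bigl(\hf-\theta(g,h,k)\bigr)D_k\chi_k .
\end{equation}
This proves that (1) and (2) are equivalent. If $\theta(g,h,k)\ge\frac32$, then $C_{gk}$ is a potential circuit of $F(d^{gh})$. Since $\theta(h,g,k)=-\theta(g,h,k)$, we see that (3) implies (1).

Now assume (1) and (2). If $k\in T(g,h)$, then $d^{gh}=d^{gk}+d^{kh}$. Indeed, the two sides differ by a multiple of $D$ and agree at $k$. It follows that
\begin{equation}\label{nested}
T(g,k)\subseteq T(g,h)\setminus\{k\}.
\end{equation}
Fix a signed circuit $C$, and write $\nu(B)=|\supp C\setminus B|$. We claim that
\begin{equation}\label{near}
\langle C,x_B\rangle-\hf\nu(B)\le\sigma(C)-\hf\qquad\text{for every basis }B.
\end{equation}
This is an equality when $\nu(B)=1$. If $\nu(B)\geq2$, the fundamental circuit of an edge of $\supp C\setminus B$ contains some $g\in B\setminus\supp C$. Then the fundamental cocircuit $D$ of $g$ meets $C$. By \eqref{nested}, we can choose $h\in\supp C\cap\supp D$ so that $T(g,h)$ avoids $\supp C$. Passing to $B-g+h$ lowers $\nu$ by $1$ and changes $\langle C,x_B\rangle$ by $\langle C,d^{gh}\rangle=\pm\hf$. The left side of \eqref{near} does not decrease, and the claim follows by induction.

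Applying \eqref{near} to $C$ and to $-C$ gives $\langle C,x-x'\rangle\le\hf(\nu(B)+\nu(B'))-1$ for points $x,x'$ over $B,B'$. If $C$ were a potential circuit of $F(x-x')$, each $e\in\supp C$ would contribute to $\langle C,x-x'\rangle$ at least $\hf$ for each of the two bases that it misses. The total would be at least $\hf(\nu(B)+\nu(B'))$. So (3) holds.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:class}

Section~\ref{existence} shows that the map in the theorem is well defined, and Section~\ref{injective} shows that it is injective. The main work is in Sections~\ref{blocks}--\ref{small}, where we build the atlases from an arbitrary consistent family.

\subsection{The family of a pair of signatures}\label{existence}

A periodic atlas restricts to minors. To delete $h$, keep the points over the bases that avoid $h$, require $y_h=0$ for an internal atlas, and drop the coordinate $h$. To contract $h$, keep the points over the bases that contain $h$, require $x_h=0$ for an external atlas, and drop the coordinate $h$.

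Each signed circuit of $(\M/I)|S$ is the restriction of a unique signed circuit of $\M$ supported in $I\cup S$. Theta triples and fundamental circuits lift in this way too. So $\sigma$ induces a periodic signature on each minor, and its atlas is the restriction of $X_\sigma$. The dual statements hold for $\sigma^*$.

Signatures also extend to a thickening $\N^m$. Each signed cocircuit of $\N^m$ comes from one of $\N$, and it gets the same value. The same applies to each signed circuit, except for those formed by two copies of one edge. For these we set
\[\sigma(\chi_{(e,k)}-\chi_{(e,l)})=\hf\qquad\text{when }k<l.\]
A theta triple of circuits of $\N^m$ comes from one of $\N$, or consists of three circuits on copies of one edge, or has one such circuit and two others with opposite values. A theta triple of cocircuits always comes from $\N$. So the extensions are periodic signatures. They are compatible with deletion and contraction. Their torsors form the \emph{family induced by $(\sigma,\sigma^*)$}.

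We need a formula for this family. Let $S$ be the ground set of $\N$, let $\Lambda,\Lambda^*$ now denote its lattices, and write $mx$ for the coordinatewise product. Adding the coordinates of the copies of each edge gives
\[\Jac(\N^m)=\Z^S/(\Lambda+m\Lambda^*).\]
In particular, arcs in the same direction on different copies of $e$ are equal in the group, and we denote them by $\pm\chi_e$. A basis of $\N^m$ is a pair $(B,i)$, where $B$ is a basis of $\N$ and $i_e\in\{1,\dots,m_e\}$ for $e\in B$. Formula~\eqref{formula} becomes
\begin{equation}\label{thick}
t(B,i)=mx+y+o(B,i),\qquad o(B,i)=\sum_{e\in B}\Bigl(i_e-\frac{m_e+1}2\Bigr)\chi_e,
\end{equation}
where $x$ and $y$ are any points of the two atlases of $\N$ over $B$.

\begin{lemma}\label{move}
Let $X,Y$ be triangulating periodic atlases of a regular matroid. Let $f\cdot B=B'$ be a move of their torsor, with $f=\varepsilon\chi_{f_0}$. Choose points with $x'+y'=x+y+f$, and put $d=x'-x$. Then $|d_e|\le\hf$ for all $e\ne f_0$, and $d$ vanishes outside the component of $f_0$.
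\end{lemma}

\begin{proof}
Put $d'=y-y'=d-f$. Then $F(d)$ has no potential circuit, $F(d')$ has no potential cocircuit, and the two agree except at $f_0$.

Let $e\ne f_0$ have $d_e\ne0$. By the painting lemma, $e$ lies in a potential cocircuit $D$ of $F(d)$ and in a potential circuit $C$ of $F(d')$. Since $D$ is not a potential cocircuit of $F(d')$, we must have $D_{f_0}=\varepsilon$. Likewise $C_{f_0}=-\varepsilon$. In particular, $e$ is in the component of $f_0$. At every other common edge, $C$ and $D$ both have the sign of $d$. Orthogonality then gives $\supp C\cap\supp D=\{e,f_0\}$.

Suppose $|d_e|\ge1$. The number $d_e-\operatorname{sign}(d_e)$ has the sign of $d_e$ or is zero, and it can be zero only if $e\notin B\triangle B'$. If $e\notin B\cap B'$, consider $d'-C=y-(y'+C)$. On $\supp D$ it agrees with $d$, except that its entry at $e$ is $d_e-\operatorname{sign}(d_e)$. So $D$ is a potential cocircuit of $F(d'-C)$, although $Y$ is triangulating. If $e\in B\cap B'$, then in the same way $C$ is a potential circuit of $F(d-D)$, where $d-D=x'-(x+D)$. This contradicts the assumption on $X$.
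\end{proof}

\begin{corollary}
The family induced by a pair of periodic signatures is consistent.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{move} to $\N^m$. Since $d$ is nonzero on $B\triangle B'$, we get (C3). Let $h\neq f_0$ lie outside $B\triangle B'$. Then $d_h$ is an integer, so $x_h=x'_h$ and $y_h=y'_h$. If $h\notin B\cup B'$, add one flow to both $y$ and $y'$ to make $y_h=0$. If $h\in B\cap B'$, add one cut to both $x$ and $x'$ to make $x_h=0$. The equation $x'+y'=x+y+f$ now restricts to the minor, which gives (C1) and (C2).
\end{proof}

\subsection{The torsor determines the pair}\label{injective}

\begin{lemma}
If two pairs $(X,Y)$ and $(\tilde X,\tilde Y)$ of triangulating periodic atlases of $\M$ have the same torsor, then $\tilde X$ is a translate of $X$ and $\tilde Y$ is a translate of $Y$.
\end{lemma}

\begin{proof}
After translating $\tilde X$, we may assume that $t=\tilde t$. For each basis $B$ there is then a vector $\xi(B)\in\Z^E$ with
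\[\xi(B)\equiv x_B-\tilde x_B\pmod{\Lambda^*},\qquad-\xi(B)\equiv y_B-\tilde y_B\pmod\Lambda.\]
It suffices to show that $\xi$ is constant.

Let $B'=B-e+e'$ be a basis. Let $D$ be a signed cocircuit vanishing on $B\cap B'$, and let $C$ be a signed circuit in $B\cup B'$. Let $d,\tilde d$ be the exchange vectors of $X,\tilde X$ with respect to $D$, and let $d^*,\tilde d^*$ be those of $Y,\tilde Y$ with respect to $C$. By \eqref{exch} and its dual, the vector
\[w=(d-\tilde d)+(d^*-\tilde d^*)\]
has entries in $\{0,\pm1\}$ and is supported in $U=(\supp C\cup\supp D)\setminus\{e,e'\}$.

By the definition of $\xi$, there are a flow $\mu$ and a cut $\mu^*$ with $w=\mu+\mu^*$ and $\xi(B')-\xi(B)=d-\tilde d-\mu^*$. Two integers whose sum is $0$ or $\pm1$ have a nonpositive product. Since $\langle\mu,\mu^*\rangle=0$, the vectors $\mu$ and $\mu^*$ have disjoint supports, and these supports lie in $U$. So $\xi_g(B')=\xi_g(B)$ for $g\notin U$. In particular, $\xi_g$ is unchanged by any exchange that involves $g$.

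If $g\in U$, we can pass from $B$ to $B'$ by two exchanges that involve $g$. The middle basis is $B+e'-g$ if $g\in\supp C$, and $B-e+g$ if $g\in\supp D$. Hence $\xi(B')=\xi(B)$.
\end{proof}

\subsection{Moves inside a block}\label{blocks}

From now on we fix an arbitrary consistent family on $\M$, and we let $\N$ be a minor with ground set $S$. The bases $(B,i)$ of $\N^m$ with a given $B$ form the \emph{block} of $B$. We only consider moves $\pm\chi_e\cdot(B,i)=(B',j)$ with $e\in B\cup B'$. We take $f_0$ to be a copy of $e$ in one of the two bases, so (C1) allows us to delete any copy outside the two bases.

The copies outside $(B,i)$ fall into \emph{gaps}. An edge $g\in B$ has two gaps, consisting of the copies below $i_g$ and the copies above $i_g$. All the copies of an edge $g\notin B$ form one gap.

\begin{lemma}\label{gap}
Let $e\in B$ and $\varepsilon\chi_e\cdot(B,i)=(B',j)$.
\begin{enumerate}
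\item Each copy in $(B',j)$ that is not in $(B,i)$ is first or last in its gap.
\item Record $B'$, and record for each copy in $(B',j)$ whether it is in $(B,i)$ or, if not, which end of which gap it occupies. This \emph{pattern} is unchanged when a gap of size at least $2$ is given another size at least $2$.
\item If $g\in B$ and both gaps of $g$ have size at least $2$, then $g\in B'$ and $|j_g-i_g|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $(g,j_g)$ has neighbors in its gap on both sides. Deleting either neighbor gives the same matroid, the same initial basis, and the same arc. By (C1), the result of the move uses copy $j_g-1$ of $g$ after one deletion and copy $j_g$ after the other. This is a contradiction.

(2) By (1) and (C1), we may delete the second copy of any gap of size at least $3$ without changing the pattern.

(3) Otherwise the pattern says that $g\notin B'$, or that $j_g=1$, or that $j_g=m_g$. By (2) we may take $m_g=6$, and then $i_g=3$ and $i_g=4$ give the same result. But an arc acts injectively.
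\end{proof}

\begin{lemma}\label{inside}
For each $e\in B$ there is a sign $s(B,e)$ such that
\[\chi_e\cdot(B,i)=(B,\,i+s(B,e)\chi_e)\]
for all $m$ and $i$ for which the right side exists. This sign is unchanged by deleting edges outside $B$ and by contracting edges of $B-e$.
\end{lemma}

\begin{proof}
Suppose first that all gaps have size at least $2$. By Lemma~\ref{gap}(3), the result is some $(B,j)$ with $|j_g-i_g|\le1$ for all $g\in B$. Delete all copies of the edges outside $B$. What remains is a direct sum of parallel classes, so (C3) gives $j_g=i_g$ for $g\ne e$. In this matroid $\chi_e$ has order $m_e>1$, so $j_e=i_e\pm1$. The sign is constant by Lemma~\ref{gap}(2). Smaller gaps and the last assertion follow from (C1) and (C2).
\end{proof}

\subsection{Steps between blocks}\label{steps}

In this subsection and the next, $m$ is \emph{large}, meaning that all $m_g\ge20$. An index $i_g$ that is not specified is at distance at least $5$ from both ends of its range.

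Let $e\in B$, and let $D$ be a signed cocircuit that vanishes on $B-e$. Choose $i_e$ to be the last copy of $e$ in the direction in which $D_e\chi_e$ moves it, and let
\[D_e\chi_e\cdot(B,i)=(B',j).\]
By Lemma~\ref{gap}(3), we have $B'=B-e+e'$ for some $e'\in\supp D$, and $|j_g-i_g|\le1$ for $g\in B-e$. The edge $e'$ and the differences $j_g-i_g$ do not depend on $m$ or $i$, by Lemma~\ref{gap}(2). We call $B\to B'$ the \emph{step along $D$}. Let $(B',i')$ be the basis with $i'_{e'}=j_{e'}$ and $i'_g=i_g$ for $g\in B-e$.

\begin{lemma}\label{step}
The copy $j_{e'}$ is the first copy of $e'$ in the direction in which $D_{e'}\chi_{e'}$ moves it. We have $\delta((B,i),(B',i'))=d+d^*$, where the \emph{data} $(d,d^*)$ of the step are as follows. If $e'=e$, then $d=D_e\chi_e$ and $d^*=0$. If $e'\neq e$, then
\begin{equation}\label{data}
d=\hf(D_e\chi_e+D_{e'}\chi_{e'}),\qquad d^*=\hf(C_e\chi_e+C_{e'}\chi_{e'})+\sum_{g\in U}C_g\chi_g .
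\end{equation}
Here $C$ is the signed circuit in $B+e'$ with $C_e=D_e$, and $U\subseteq\supp C\setminus\{e,e'\}$.
\end{lemma}

\begin{proof}
Suppose $e'=e$, and delete the edges outside $B$. By (C3), the other indices do not change. The arc permutes the copies of $e$ in a single cycle, so it takes the last copy to the first.

Suppose $e'\neq e$. Then $C_{e'}=-D_{e'}$, and in the Jacobian group we have
\begin{equation}\label{rel}
D_e\chi_e=D_{e'}\chi_{e'}-\sum_{g\in B-e}C_g\chi_g .
\end{equation}
By Lemma~\ref{inside}, the arc $D_e\chi_e$ therefore acts inside the block of $B'$ as a translation of the indices. If $j_{e'}$ were not the first copy, then $(B',j)$ would have a second preimage, in the block of $B'$. This proves the first assertion.

By Lemma~\ref{inside} and \eqref{rel}, there are $u_g\in\{0,\pm1\}$ with
\begin{equation}\label{two}
\delta((B,i),(B',i'))=D_e\chi_e+\sum_{g\in B-e}u_g\chi_g=D_{e'}\chi_{e'}+\sum_{g\in B-e}(u_g-C_g)\chi_g .
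\end{equation}
So the arc $D_{e'}\chi_{e'}$ also takes $(B,i)$ into the block of $B'$, and it displaces the index of $g$ by $|u_g-C_g|$. Lemma~\ref{gap}(1), applied to the inverse of this move, gives $|u_g-C_g|\le1$. Hence $u_g\in\{0,C_g\}$ when $C_g\ne0$.

When $C_g=0$, the copies of $g$ form a separate component once the edges outside $B+e'$ are deleted. Then (C3) gives $u_g=0$. Now \eqref{data} holds with $U=\{g:u_g\neq0\}$.
\end{proof}

\begin{lemma}\label{minor}
Let $B\to B'$ be a step of $\N$. If $h\notin B\cup B'$, then it is a step of $\N\setminus h$. If $g\in B\cap B'$ is not the edge $e$ of the step, then $B-g\to B'-g$ is a step of $\N/g$. In both cases the new data are the restrictions of $d$ and $d^*$.
\end{lemma}

\begin{proof}
The first assertion follows from (C1), and the second follows from (C2) when $e'=e$.

Let $e'\ne e$. By \eqref{two}, the arc $D_e\chi_e$ keeps the copy of $g$ when $u_g=0$, and the arc $D_{e'}\chi_{e'}$ keeps it when $u_g=C_g$. So (C2) applies to one of these two moves. By Lemma~\ref{inside}, one of the two expressions in \eqref{two}, with the term of $g$ omitted, is then valid in $(\N/g)^m$. The restriction of $C$ is a flow of $\N/g$, so the two shortened expressions are equal there. The first of them identifies the step and its data.
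\end{proof}

\begin{lemma}\label{circle}
Let $I$ be an independent set of $\N$ with one element fewer than a basis, and let $D$ be a signed cocircuit vanishing on $I$. The steps along $D$ permute the bases $I+e$, for $e\in\supp D$, in a single cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{minor} we may contract $I$. In rank one, the arcs $D_e\chi_e$ with $e\in\supp D$ are all equal and generate the Jacobian group. So this element permutes the nonloop copies in a single cycle. By Lemmas~\ref{inside} and~\ref{step}, the cycle runs through the copies of each edge consecutively.
\end{proof}

We call this cycle the \emph{circle} of $I$. Any two adjacent bases lie on a common circle. Hence the steps connect all bases, and the bases containing a given edge $g$ are connected by steps that exchange other edges.

Such a step translates the index of $g$ by a constant and commutes with $\chi_g$. Therefore $s(B,g)=s(B',g)$. By Lemma~\ref{inside}, the sign $s(B,g)$ thus depends only on the edge $g$ of $\M$. Reverse the numbering of the copies of each edge whose sign is $-1$, throughout the family. The family remains consistent, and its member on $\M$ is unchanged. From now on all these signs are $+1$.

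\subsection{The two atlases}\label{build}

With $o$ as in \eqref{thick}, put
\[c_m(B,B')=\delta((B,i),(B',j))-o(B',j)+o(B,i)\ \in\ (\hf\Z)^S/(\Lambda+m\Lambda^*).\]
By Lemma~\ref{inside}, this does not depend on $i$ or $j$. It is additive along a sequence of bases. For a step, Lemma~\ref{step} gives $o(B,i)-o(B',i')=md-d$, so
\begin{equation}\label{cm}
c_m(B,B')=md+d^*\qquad\text{for all large }m.
\end{equation}
The two terms depend on $m$ in different ways, and this lets us separate them.

\begin{lemma}\label{flat}
Let $P$ and $Q$ be the sums of the vectors $d$ and $d^*$ along a closed walk of steps, with a minus sign for each step traversed backward. Then $P\in\Lambda^*$ and $Q\in\Lambda$.
\end{lemma}

\begin{proof}
The vectors $d$ and $d^*$ are nonintegral exactly on $B\triangle B'$, so $P$ and $Q$ are integral. By \eqref{cm}, we have $mP+Q\in\Lambda+m\Lambda^*$ for all large $m$. Fix a basis $B_0$. After subtracting a cut, we may assume that $P$ vanishes on $B_0$. It also vanishes on the loops. We will show that $P=0$ and $Q\in\Lambda$.

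Fix large values of $m_e$ for $e\notin B_0$, and let $m_e=K$ for $e\in B_0$. The vector $z=mP+Q$ does not depend on $K$. Write $z=\lambda+m\lambda^*$ with a flow $\lambda$ and a cut $\lambda^*$. Then
\[K\sum_{e\in B_0}(\lambda^*_e)^2\le\sum_{e\in S}m_e(\lambda_e^*)^2=\langle\lambda^*,z\rangle .\]
The right side is a fixed linear function of the integer vector $\lambda^*|_{B_0}$. For $K$ big enough this forces $\lambda^*=0$, so $z\in\Lambda$.

This holds for every choice of large $m_e$ outside $B_0$. Raising one of them by $1$ shows that $P_e\chi_e\in\Lambda$, so $P_e=0$ for each nonloop $e$. Thus $P=0$ and $Q=z\in\Lambda$.
\end{proof}

Place the class $\hf\sum_{e\notin B_0}\chi_e+\Lambda^*$ over $B_0$, and add the vectors $d$ along walks of steps. By Lemma~\ref{flat}, this defines an external periodic atlas $X^\N$. In the same way, the class $\hf\sum_{e\in B_0}\chi_e+\Lambda$ and the vectors $d^*$ define an internal periodic atlas $Y^\N$. By \eqref{cm}, for large $m$ the given torsor on $\N^m$ is described by \eqref{thick} with these two atlases.

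\begin{lemma}\label{restrict}
The atlases $X^\N$ and $Y^\N$ are translates of the restrictions of $X=X^\M$ and $Y=Y^\M$.
\end{lemma}

\begin{proof}
It suffices to treat one deletion or contraction in a minor $\N$. Two periodic atlases are translates if their differences agree along a set of steps that connects all bases. By Lemma~\ref{minor}, the differences agree along the steps inherited from $\N$. For $\N/g$, these steps connect all bases by Lemma~\ref{circle}. For $\N\setminus h$ they do too. Indeed, the circle of a set $I$ with $h\notin I$ loses at most the basis $I+h$, and a cycle with one vertex removed is still connected.
\end{proof}

\begin{lemma}
The atlases $X$ and $Y$ come from periodic signatures $\sigma$ and $\sigma^*$.
\end{lemma}

\begin{proof}
We check the exchange property and apply Lemma~\ref{equiv} and its dual. For $X$, add the vectors $d$ along the circle of $I$ from $I+g$ to $I+h$. The sum has the form \eqref{exch}, where $T(g,h)$ is the set of edges passed on the way.

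For $Y$, let $B$ and $B'$ be adjacent bases, and put $\N=\M|(B\cup B')$. The circle of $B\cap B'$ in $\N$ has two vertices. So $B\to B'$ is a step of $\N$ for both choices of the sign of $D$. By Lemma~\ref{restrict}, the difference $y_{B'}-y_B$ is congruent modulo $\Lambda$ to the vector $d^*$ in \eqref{data}. This is the dual exchange property.
\end{proof}

\subsection{Small multiplicities}\label{small}

We have shown that the given family agrees with the family induced by $(\sigma,\sigma^*)$ on each $\N^m$ with $m$ large. The next lemma lowers one multiplicity at a time, and so completes the proof of Theorem~\ref{main}.

\begin{lemma}
Let $m\in\Z_{>0}^S$, $h\in S$, and $K\ge1$. If the two families agree on $\N^{m+K\chi_h}$, then they agree on $\N^m$.
\end{lemma}

\begin{proof}
Let $h_0$ be the last copy of $h$ in $\N^m$. View $\N^{m+K\chi_h}$ as the thickening of $\N^m$ that replaces $h_0$ by $K+1$ copies. This view is compatible with the induced signatures.

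The arcs on elements other than $h_0$ generate $\Jac(\N^m)$, since $h_0$ either lies in a circuit or is a coloop. Let $f$ be such an arc, and let $f\cdot B=B'$ in the induced torsor on $\N^m$. It suffices to prove the same relation in the given torsor.

Choose $x,y,x',y'$ as in Lemma~\ref{move}, and let $a=x'_{h_0}-x_{h_0}$. Then $a=\pm\hf$ if $h_0\in B\triangle B'$, and $a=0$ otherwise. Lift $B$ and $B'$ to the thickening as follows. If $h_0$ lies in both bases, use the same copy for both. If it lies only in $B$, use the end copy for which $o$ has entry $Ka$ at $h_0$. If it lies only in $B'$, use the end copy for which this entry is $-Ka$.

By \eqref{thick}, the two lifts differ by $f$ in the induced torsor, and hence in the given one. Together they use at most one of the $K+1$ copies. Deleting $K$ unused copies by (C1) gives $f\cdot B=B'$ in the given torsor on $\N^m$.
\end{proof}

\subsection{Prescribed auxiliary data}\label{prescribed}

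Here is the illustration promised in Section~\ref{class}; compare \cite[Conjecture 6.14]{GM} and its variant in \cite{DMTY}. Consider a rule that assigns a torsor to every regular matroid with a pair of triangulating signatures. Assume that it is invariant under isomorphism and reorientation, and that it is consistent in the sense of \cite{DMTY}. Apply it to the thickened minors of $(\M,\sigma,\sigma^*)$, with the signatures of Section~\ref{existence}. This gives a consistent family, which by Theorem~\ref{main} comes from some pair $(\rho,\rho^*)$.

A theta triple determines a minor of rank one on $\{g,h,k\}$. This minor has two torsors. By \eqref{theta}, they correspond to the two values of $\theta(g,h,k)$. All such minors with triangulating signatures are isomorphic up to reorientation. So there is one sign $\varepsilon$, independent of $\M$, such that $\rho$ and $\varepsilon\sigma$ have the same sum on every theta triple. They then have the same exchange vectors, so they are translates. The dual argument gives a sign $\varepsilon^*$, and the rule assigns the BBY torsor of $(\varepsilon\sigma,\varepsilon^*\sigma^*)$.

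\section{Rotor-routing}\label{sec:rotor}

\subsection{The proof of Theorem~\ref{rot}(1)}

For $v\ne q$, list the arcs leaving $v$ in their cyclic order as $a_v(n)$, $n\in\Z$, with period $\deg v$. Define vectors $p_v(n)$ by
\[p_v(0)=\hf a_v(0),\qquad p_v(n)-p_v(n-1)=\hf\bigl(a_v(n-1)+a_v(n)\bigr).\]
Then $p_v(n)\equiv\hf a_v(n)$ modulo $\Z^E$. Increasing $n$ by $\deg v$ adds the cut of all arcs leaving $v$, and these cuts generate $\Lambda^*$.

Let $\mathbf n=(n_v)_{v\ne q}$ range over the integer vectors for which the arcs $a_v(n_v)$ are the rotors of a spanning tree $T$. Let $X_{\rm rot}$ consist of the points
\[x(\mathbf n)=\hf\sum_{e\in E}\chi_e+\sum_{v\ne q}p_v(n_v).\]
The point $x(\mathbf n)$ is integral exactly on $T$, so $X_{\rm rot}$ is an external periodic atlas.

\begin{lemma}
The atlas $X_{\rm rot}$ is dissecting.
\end{lemma}

\begin{proof}
Let $d=x(\mathbf n)-x(\mathbf n')\ne0$, with trees $T$ and $T'$. Write $p_v(n_v)-p_v(n'_v)=\sum_ac_v(a)\,a$, where $a$ runs over the arcs leaving $v$. Put $N_v=(n_v-n_v')/\deg v$, and put $N_q=0$ and $c_q=0$. We use two facts.
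\begin{itemize}
\item If $N_v$ is an integer, then $c_v(a)=N_v$ for all $a$. For $v\ne q$, this happens exactly when $v$ has the same rotor in both trees.
\item Otherwise $\lfloor N_v\rfloor\le c_v(a)\le\lceil N_v\rceil$, and $c_v(a)=\lfloor N_v\rfloor+\hf$ for both rotors of $v$.
\end{itemize}

By symmetry we may assume that $\max_v N_v>0$. Let $k=\lceil\max_v N_v\rceil-1$, so that $k\geq0$. Start with the set of vertices that have $N_v>k$. Repeatedly add any vertex $w\neq q$ with $N_w=k$ whose rotor points into the current set. Let $U$ be the final set. It is nonempty and avoids $q$.

Let $a$ be an arc from $v\in U$ to $w\notin U$. Then $c_v(a)\ge k\geq c_w(-a)$, so
\[\langle a,d\rangle=c_v(a)-c_w(-a)\ge0.\]
Suppose that equality holds, so that $c_v(a)=c_w(-a)=k$. The edge of $a$ then lies in both trees or in neither, since $d$ is nonzero on $T\triangle T'$.

The arc $a$ is not a rotor of $v$ in either tree. Indeed, if $N_v>k$, then $c_v$ exceeds $k$ on the rotors of $v$. If $v$ was added later, its rotor points into $U$. So if the edge lies in both trees, then $-a$ is the rotor of $w$ in both. This gives $N_w=k$ and $w\in U$, a contradiction. Hence the edge lies in neither tree.

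It follows that any signed cocircuit that agrees in sign with the cut leaving $U$ is a potential cocircuit of $F(d)$.
\end{proof}

The atlas $Y_q$ comes from the function that assigns $\hf$ to each bond directed toward the side containing $q$. A theta triple of bonds consists of the bonds leaving the three parts of a partition of the vertices. Exactly one part contains $q$, so this function is a periodic signature and $Y_q$ is triangulating. Theorem~\ref{bij} therefore applies, with
\[t(T)=\hf\sum_{e\in E}\chi_e+\sum_{v\ne q}\bigl(p_v(n_v)+\hf a_v(n_v)\bigr).\]
The right side makes sense for every $\mathbf n$, and advancing the rotor at $v$ adds the new rotor to it. So routing a chip from $v$ adds the arcs of a walk from $v$ to $q$. Their sum has the class of $(v)-(q)$. This proves Theorem~\ref{rot}(1).

\subsection{The proof of Theorem~\ref{rot}(2)}

Let $G$ have vertices $q,u,v$, with $30$ edges between each pair. Around $u$, place ten edges to $q$ and then ten edges to $v$, three times over. Around $v$, place ten edges to $q$ and then ten edges to $u$, three times over. The remaining choices do not matter.

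Use the incidence matrix with the row of $q$ deleted as the matrix $A:\R^E\to\R^2$. Let $a,b,c$ be the images of the arcs $u\to q$, $v\to q$, $u\to v$. Then $a=b+c$, and $\{b,c\}$ is a basis of $\Z^2$. The Jacobian group is $\Z^2/L$, where $L$ is generated by $30(a+c)$ and $30(b-c)$. Let $L_0$ be the lattice generated by $10(a+c)$ and $10(b-c)$.

By the previous subsection, rotor-routing is given by a bijection $R$ from the trees to $\Z^2/L$ that adds up the successive rotors at $u$ and at $v$. Start each sum with a run of ten edges to $q$. The trees with rotors $u\to v$ and $v\to q$ then account for all the points of
\[W=\{10a+sc+s'b:1\le s,s'\le10\}+L_0 .\]
So no tree with an edge between $u$ and $q$ is mapped into $W/L$.

Let $W_0\subseteq W$ be the part with $3\le s,s'\le8$. Modulo $\Z a$, we have $sc+s'b\equiv(s'-s)b$, and $L_0$ is generated by $10b$. The difference $s'-s$ takes every value from $-5$ to $5$. Hence every line $p+\Z a$ in $\Z^2$ meets $W_0$. Since $30a\in L_0$, any $30$ consecutive points of such a line include a point of $W_0$.

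Suppose that bounded dissecting atlases $(X,Y)$ give the same torsor. Then there is a vector $z$ with
\[A(x_T+y_T)-z\equiv R(T)\pmod L\qquad\text{for all }T.\]
The point $A(x_T+y_T)$ is a vertex of the parallelogram $\Pi_T=A(x_T+[-\hf,\hf]^T)$. Since $X$ is bounded, $\Pi_T$ lies in the hexagon $Z=A([-\hf,\hf]^E)$.

These parallelograms have disjoint interiors. Otherwise there is a vector $w=x_T+\eta-x_{T'}-\eta'$ in the kernel of $A$, with $T\ne T'$, $\eta\in(-\hf,\hf)^T$, and $\eta'\in(-\hf,\hf)^{T'}$. Take a potential cocircuit $D$ of $F(x_T-x_{T'})$. We have $D_ew_e\ge0$ for all $e$, with strict inequality on the nonempty set $T\cap\supp D$. This contradicts orthogonality.

There are $2700$ parallelograms, each of area $1$, and $Z$ has area $2700$. So they tile $Z$. A side of $Z$ parallel to $a$ has $31$ lattice points, and we can choose one of them, $p$, with $p-z\in W_0$. This side is covered by sides of tiles. So $p$ is a vertex of some $\Pi_T$ with a side parallel to $a$, and this $T$ has an edge between $u$ and $q$.

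In the basis $\{b,c\}$, the coordinates of any two vertices of $\Pi_T$ differ by at most $2$. Therefore $A(x_T+y_T)-z\in W$, so $R(T)\in W/L$. This contradiction proves Theorem~\ref{rot}(2).

Negating both atlases inverts the action. So the conclusion does not depend on the sign convention for identifying arcs with divisors.

\end{document}
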